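# Exact nonclassicality of mixed Fock states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operational resource theory (ORT) measure ties the nonclassicality of a bosonic mode to its usefulness for sensing. For mixtures of $M$ neighboring Fock states it has been known exactly only for $M=2$. Larger ranks have been treated with conjectured formulas and a linear program of exponential size. Here we show that, for every $M$, the measure equals the value of a semidefinite program with one $2M\times2M$ matrix. The dual constraint is the nonnegativity of a single polynomial, whose roots classify the optimal decompositions. This proves the rank-3 conjecture of Rogers, Muth, and Ge. It also completes the rank-4 phase diagram, which has seven phases rather than six. We derive a closed formula for all ultra-log-concave photon statistics, including every lossy Fock state, and the sharp decay law for truncated thermal states. For states with photon number coherence, we give a polynomial-size program with a guaranteed error.

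## I. Introduction

Superpositions of coherent states allow a bosonic mode to outperform classical light as a sensor. Several resource-theoretic measures quantify this nonclassicality [1–3]. The ORT measure $\mathcal N$ [3] equals the metrological power of a pure state and bounds that of a mixed state from above. For mixed states, however, it requires an optimization over all pure-state decompositions.

Mixtures of Fock states, which result from dephasing, are the basic test case. Ge and Zubairy solved the case of two neighboring levels [4]. Rogers, Muth, and Ge [5] approximated the problem for $M$ levels by a linear program with of order $\Delta^{-(M-1)}$ variables, where $\Delta$ is a bin width. From its output they conjectured three phases in rank 3. They also mapped six phases in rank 4, and reported states for which that map fails. These formulas were established only as upper bounds. More recently, Rogers, Shahid, and Ge solved a class of rank-2 states with coherence and treated higher ranks numerically [6]. They remark that generic convex-roof methods also apply to Fock mixtures. The semidefinite method they cite [7] is a hierarchy of relaxations.

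In this work we solve the Fock-diagonal problem in every rank. The reason this is possible is that phase symmetry leaves only the variance of a single quadrature to be optimized. The convex roof of one variance is the quantum Fisher information (QFI), as conjectured by Tóth and Petz [8] and proved by Yu [9]. We also use two standard tools: the description of a convex roof by affine bounds [10], and the expression of a variance as a minimum over shifts.

Section II recalls the measure. Section III gives the exact program, its dual, and the classification of phases. Section IV applies them to rank 3, rank 4, and higher ranks, and then treats states with coherence. Section V concludes.

## II. The ORT Measure

### A. Definition

For a decomposition $\hat\rho=\sum_jq_j|\phi_j\rangle\langle\phi_j|$, let $\bar n_j$, $\bar\alpha_j$, and $\bar\xi_j$ be the means of $\hat a^\dagger\hat a$, $\hat a$, and $\hat a^2$ in $|\phi_j\rangle$. The measure is [3]

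$$
\mathcal N(\hat\rho)=\inf_{\{q_j,\phi_j\}}\Big[\sum_jq_j(\bar n_j-|\bar\alpha_j|^2)+\Big|\sum_jq_j(\bar\xi_j-\bar\alpha_j^2)\Big|\Big].\tag{1}
$$

We assume throughout that the mean photon number $\bar n$ is finite.

### B. Fock-diagonal states

Let $\hat\rho=\sum_{k=0}^{M-1}p_k|n+k\rangle\langle n+k|$ and $w_k=n+k$. Let $B$ be the matrix of $\hat a+\hat a^\dagger$ on these levels, so that $B_{k-1,k}=B_{k,k-1}=\sqrt{w_k}$. For a real vector $x$, define

$$
A(x)=\tfrac12x^TBx=\sum_{k=1}^{M-1}\sqrt{w_k}\,x_{k-1}x_k .
$$

We write $x^2$ for the componentwise square and $e_k$ for the coordinate vectors. As shown in Ref. [5],

$$
\mathcal N(\hat\rho)=\bar n-C(p),\qquad 
C(p)=\max\Big\{\sum_jq_jA(x^j)^2:\ \sum_jq_j(x^j)^2=p\Big\},\tag{2}
$$

where $q_j\ge0$ and the $x^j$ are real unit vectors, which may be taken nonnegative.

To see this, drop the last term of Eq. (1) and replace all amplitudes by their moduli. This gives $\mathcal N\ge\bar n-C$. Conversely, replace each $x^j$ by the equal mixture of the states $\sum_kx^j_ke^{2\pi ilk/L}|n+k\rangle$, with $l=1,\dots,L$ and $L=\max(3,M)$. Both the coherences and the last term of Eq. (1) then vanish. In particular, our Fock-diagonal results also evaluate the convex roof of $\bar n-|\bar\alpha|^2$ studied in Refs. [1,2].

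The maximum in Eq. (2) exists by Carathéodory's theorem and compactness. Extended to unnormalized $p\ge0$, the function $C$ is concave and homogeneous of degree one.

If an interior population vanishes, each unit vector splits as $x=u\oplus v$. The Cauchy–Schwarz inequality gives $A(x)^2\le A(u)^2/\|u\|^2+A(v)^2/\|v\|^2$, so $C$ is additive across the gap. We may therefore assume that $M\ge2$ and that all $p_k>0$.

## III. Method

### A. Semidefinite-programming method

**Theorem 1.** *For every $M$,*

$$
C(p)=\max\left\{\operatorname{Tr}(B\sigma_1)-\operatorname{Tr}\sigma_2:\ 
\begin{pmatrix}\sigma&\sigma_1\\ \sigma_1&\sigma_2\end{pmatrix}\succeq0,\quad \sigma_{kk}=p_k\right\},\tag{3}
$$

*where $\sigma,\sigma_1,\sigma_2$ are real symmetric $M\times M$ matrices.*

*Proof.* Given a decomposition, let $\sigma,\sigma_1,\sigma_2$ be the sums $\sum_jq_jA(x^j)^m\,x^j(x^j)^T$ for $m=0,1,2$. They are feasible, and the objective equals $\sum_jq_jA(x^j)^2$.

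Conversely, take a feasible point. Positivity implies that $\sigma_1=\sigma^{1/2}H\sigma^{1/2}$ for a symmetric $H$ supported on the range of $\sigma$. It also implies $\sigma_2\succeq\sigma^{1/2}H^2\sigma^{1/2}$. Let $u_j$ be an orthonormal eigenbasis of $H$, with eigenvalues $t_j$, and set $z^j=\sigma^{1/2}u_j$. Then $\sum_j(z^j)^2=p$. Omitting zero vectors, the objective is at most

$$
\sum_j\big[2t_jA(z^j)-t_j^2\|z^j\|^2\big]\le\sum_j\frac{A(z^j)^2}{\|z^j\|^2}\le C(p).\qquad\blacksquare
$$

The second half of the proof adapts Yu's construction [9], and it turns any optimal point into an optimal decomposition. No binning is involved. In rank 4, one $8\times8$ matrix replaces the 537,052 variables used in Ref. [5].

For fixed $\sigma$, with eigenvalues $\nu_i$ and eigenvectors $|i\rangle$, we can maximize over $H$ entry by entry. This gives

$$
C(p)=\max_{\sigma\succeq0,\ \sigma_{kk}=p_k}\Phi(\sigma),\qquad
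\Phi(\sigma)=\frac12\sum_{\nu_i+\nu_j>0}\frac{\nu_i\nu_j}{\nu_i+\nu_j}\langle i|B|j\rangle^2.\tag{4}
$$

The function $\Phi$ is concave, because it is a partial maximum of the program (3). It is also invariant under photon number parity, so we may set $\sigma_{kl}=0$ for odd $k-l$.

Equation (4) has a metrological reading. Let $\hat X=(\hat a+\hat a^\dagger)/\sqrt2$, let $\hat P$ be the conjugate quadrature, and let $\mathcal F_X$ be one quarter of the QFI. Since $\mathcal F_X(\sigma)=\langle\hat X^2\rangle_\sigma-2\Phi(\sigma)$,

$$
\mathcal N(\hat\rho)=\tfrac12\min_\sigma\big[\mathcal F_X(\sigma)+\langle\hat P^2\rangle_\sigma-1\big],
$$

where $\sigma$ ranges over real density matrices with the photon statistics of $\hat\rho$.

### B. Certificates of optimality

For $\lambda\in\mathbb R^M$, let $\Lambda=\operatorname{diag}\lambda$ and

$$
J(t)=t^2I-tB+\Lambda .
$$

The determinant of $J(t)$ is a monic polynomial $D(s)$ of degree $M$ in $s=t^2$. It is the last term $D_M$ of the recurrence

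$$
D_0=1,\qquad D_1=s+\lambda_0,\qquad D_{k+1}=(s+\lambda_k)D_k-w_k\,s\,D_{k-1}.\tag{5}
$$

We call $\lambda$ a *certificate* if $x^T\Lambda x\ge A(x)^2$ for all real unit vectors $x$.

**Theorem 2.**

*(a) The vector $\lambda$ is a certificate if and only if $D(s)\ge0$ for all $s\ge0$.*

*(b) $C(p)$ is the minimum of $\lambda\cdot p$ over certificates. The minimizer $\lambda(p)$ is unique and continuous in $p$.*

*(c) For $\lambda=\lambda(p)$, let $F=\{k:\lambda_k=0\}$ and let $s_1,\dots,s_r$ be the distinct positive roots of $D$. The kernel of $J(\sqrt{s_j})$ is spanned by a strictly positive unit vector $x^j$, and $A(x^j)=\sqrt{s_j}$. A decomposition into nonnegative vectors is optimal if and only if it uses only the $x^j$ and vectors supported on $F$.*

*Proof.* For a unit vector $x$,

$$
x^TJ(t)x=\big[x^T\Lambda x-A(x)^2\big]+\big[t-A(x)\big]^2.\tag{6}
$$

Thus $\lambda$ is a certificate exactly when $J(t)\succeq0$ for all real $t$. In that case $D\ge0$ on $[0,\infty)$.

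For $t>0$, the matrix $J(t)$ is tridiagonal with negative off-diagonal entries. By the Perron–Frobenius theorem, its lowest eigenvalue is simple and has a strictly positive eigenvector. No other eigenvalue has such an eigenvector.

Now suppose $D\ge0$ on $[0,\infty)$, and consider the set of $t>0$ with $J(t)\succeq0$. It is closed in $(0,\infty)$ and contains all large $t$. It is also open: near any of its points all eigenvalues but the lowest are positive, so $D\ge0$ forces the lowest to be nonnegative. The set is therefore all of $(0,\infty)$. Continuity and parity cover $t\le0$, which proves (a).

Averaging over a decomposition shows that every certificate satisfies $C(p)\le\lambda\cdot p$. Conversely, the concave function $C$ has a supergradient $\lambda$ at the interior point $p$. By homogeneity, $C(p')\le\lambda\cdot p'$ for all $p'\ge0$, with equality at $p$. Taking $p'=x^2$ shows that $\lambda$ is a certificate. The minimum is therefore $C(p)$.

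Fix any minimizer. A decomposition is optimal exactly when each of its vectors satisfies $x^T\Lambda x=A(x)^2$. By Eq. (6), this means $J(A(x))x=0$. Conversely, Eq. (6) shows that every unit vector in the kernel of $J(t)$ has $A(x)=t$. The cases $t=0$ and $t>0$ give the two kinds of vectors in (c).

Finally, $C(p)\ge A(\sqrt p)^2>0$, so an optimal decomposition contains a vector with $t=A(x)>0$. That vector is strictly positive, and it fixes

$$
\lambda_k=t\,(Bx)_k/x_k-t^2
$$

for every minimizer. Hence the supergradient is unique. A concave function with a unique supergradient at each point of an open set is continuously differentiable there, so $\lambda(p)=\nabla C(p)$ is continuous. $\blacksquare$

### C. Phases

We call the vectors $x^j$ the *profiles* of the state, and the pair $(r,F)$ its *phase*. Every optimal decomposition consists, up to complex phases, of these profiles and of states supported on $F$.

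We call the link between levels $k-1$ and $k$ *bond* $k$, and say it is *free* if neither level lies in $F$. A set $F$ is *admissible* if it contains no two neighboring levels and leaves some bond free.

Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers. There are $f_{M+2}$ sets without neighbors. Only the two alternating sets leave no bond free, so there are $f_{M+2}-2$ admissible sets.

**Theorem 3.**

*(a) In every phase, $F$ is admissible, $r\ge1$, and $2r+|F|\le M$.*

*(b) The phase $(1,F)$ occurs for every admissible $F$. The phase $(r,\emptyset)$ occurs for every $1\le r\le M/2$. Each contains a nonempty open set of populations on which all of its profiles and all levels in $F$ are needed.*

*Proof of (a).* The proof of Theorem 2 showed that $r\ge1$. If $k-1,k\in F$, the vector $x=(e_{k-1}+e_k)/\sqrt2$ would violate $x^T\Lambda x\ge A(x)^2$. So $F$ has no neighbors.

Dividing the rows and columns of $J(t)$ indexed by $F$ by $t$ therefore leaves a polynomial matrix $\tilde J(t)$. Hence $s^{|F|}$ divides $D$. Positive roots have even multiplicity, and so $2r+|F|\le M$.

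Let $x$ be a profile and $t=A(x)$. For $k\in F$, row $k$ of $J(t)x=0$ reads $(Bx)_k=tx_k$. The bonds touching $F$ thus contribute $t\sum_{k\in F}x_k^2$ to $A(x)$, leaving

$$
\sum_{k\ \mathrm{free}}\sqrt{w_k}\,x_{k-1}x_k=t\sum_{k\notin F}x_k^2>0.\tag{7}
$$

So some bond is free. $\blacksquare$

Part (b) is proved in Appendix A. Together the two parts give

$$
f_{M+2}-3+\lfloor M/2\rfloor\ \le\ \text{number of phases}\ \le\ \lfloor M/2\rfloor\,(f_{M+2}-2).
$$

The number of phases thus grows exponentially, with base equal to the golden ratio.

### D. Simply- and compositely-decomposed states

All phases with one profile can be solved in closed form. Let $c_k=\sqrt{w_kp_{k-1}p_k}$ and $y=B\sqrt p$. For an admissible set $F$, define

$$
P_F=\sum_{k\notin F}p_k,\qquad \tau=\frac1{P_F}\sum_{k\ \mathrm{free}}c_k,\qquad
z_k=\begin{cases}\sqrt{p_k},&k\notin F,\\ y_k/\tau,&k\in F,\end{cases}\qquad
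\lambda_k=\tau\frac{(Bz)_k}{z_k}-\tau^2.\tag{8}
$$

**Theorem 4.** *For this $\lambda$, the quotient $R(s)=D(s)/[s^{|F|}(s-\tau^2)^2]$ is a polynomial. Suppose that*

*(i) $y_k^2\le\tau^2p_k$ for all $k\in F$, and*

*(ii) $R(s)\ge0$ for all $s\ge0$.*

*Then*

$$
\mathcal N(\hat\rho)=\bar n-\tau^2P_F-\sum_{k\in F}y_k^2.\tag{9}
$$

*Conversely, every state in the phase $(1,F)$ satisfies (i) and (ii).*

*Proof.* By construction, $J(\tau)z=0$ and $\lambda_k=0$ on $F$. Also

$$
A(z)=\tau P_F+\sum_{k\in F}y_k^2/\tau=\tau\|z\|^2.
$$

Since $z>0$, zero is the lowest eigenvalue of $J(\tau)$. The derivative of this eigenvalue in $t$ is $2\tau-2A(z)/\|z\|^2=0$. So $\tau^2$ is at least a double root of $D$. The factor $s^{|F|}$ arises as in Theorem 3.

Condition (ii) makes $\lambda$ a certificate. Condition (i) makes $p=z^2+\sum_{k\in F}(p_k-z_k^2)e_k$ a decomposition, and each of its vectors saturates the certificate. It is therefore optimal, with value $\tau^2\|z\|^2$. This is Eq. (9).

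Conversely, in the phase $(1,F)$ the weighted profile must equal $\sqrt{p_k}$ outside $F$. Equation (7) then gives $t=\tau$, and the rows of $J(\tau)$ indexed by $F$ give the remaining entries of $z$. Hence $\lambda(p)$ is given by Eq. (8), and (i) and (ii) follow. $\blacksquare$

Reference [5] calls a state *simply decomposed* if the single profile $\sqrt p$ is optimal, that is, if $\mathcal N=\bar n-(\sum_kc_k)^2$. In that case Theorem 2 forces $\lambda(p)$ to be given by Eq. (8) with $F=\emptyset$. Therefore **a state is simply decomposed if and only if one explicit polynomial $R$, of degree $M-2$, is nonnegative on $[0,\infty)$.**

## IV. Analytical Results

### A. Rank-3 case

Theorem 3 leaves exactly three phases. They have $r=1$ and $F=\{0\}$, $\{2\}$, or $\emptyset$. In the first two, $R=1$, so only condition (i) remains. Theorem 4 gives

$$
\bar n-\mathcal N=
\begin{cases}
w_1p_1+\dfrac{w_2p_1p_2}{p_1+p_2}, & w_1(p_1+p_2)^2\le w_2p_0p_2,\\[2ex]
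w_2p_1+\dfrac{w_1p_0p_1}{p_0+p_1}, & w_2(p_0+p_1)^2\le w_1p_0p_2,\\[2ex]
p_1\big(\sqrt{w_1p_0}+\sqrt{w_2p_2}\big)^2, & \text{otherwise.}
\end{cases}\tag{10}
$$

These are, in simplified form, the upper-pair, lower-pair, and triplet expressions of Ref. [5], with the same boundaries. The conjecture made there therefore holds for every $n$.

### B. Rank-4 case

Theorem 3 leaves exactly seven phases: six with one profile, and the phase $(2,\emptyset)$. For the first six, take $\lambda$ from Eq. (8) and define

$$
\beta=\sum_{k=0}^3\lambda_k-\sum_{k=1}^3w_k+2\tau^2,\qquad \gamma=\lambda_0\lambda_1\lambda_2\lambda_3/\tau^4 .
$$

Comparing coefficients in Eq. (5) gives $R=s^2+\beta s+\gamma$, $R=s+\beta$, and $R=1$ for $|F|=0$, $1$, and $2$, respectively. Equation (9) is thus exact whenever (i) and the last column of the following table hold.

| $F$ | Name in Ref. [5] | $\tau$ | $y_k$ for $k\in F$ | Condition (ii) |
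|---|---|---|---|---|
| $\emptyset$ | quartet | $c_1+c_2+c_3$ | none | $\gamma\ge0,\ \beta\ge-2\sqrt\gamma$ |
| $\{0\}$ | $n$-triplet | $(c_2+c_3)/(1-p_0)$ | $\sqrt{w_1p_1}$ | $\beta\ge0$ |
| $\{1\}$ | $(n+1)$-triplet | $c_3/(1-p_1)$ | $\sqrt{w_1p_0}+\sqrt{w_2p_2}$ | $\beta\ge0$ |
| $\{2\}$ | $(n+2)$-triplet | $c_1/(1-p_2)$ | $\sqrt{w_2p_1}+\sqrt{w_3p_3}$ | $\beta\ge0$ |
| $\{3\}$ | $(n+3)$-triplet | $(c_1+c_2)/(1-p_3)$ | $\sqrt{w_3p_2}$ | $\beta\ge0$ |
| $\{0,3\}$ | pair | $c_2/(p_1+p_2)$ | $\sqrt{w_1p_1},\ \sqrt{w_3p_2}$ | always holds |

Every state that satisfies no row lies in the seventh phase. It needs two different profiles, each populating all four levels, so none of the earlier ansatzes describes it. Its nonclassicality is given by Eq. (4), which here is a concave maximization over the rectangle

$$
|\sigma_{02}|\le\sqrt{p_0p_2},\qquad |\sigma_{13}|\le\sqrt{p_1p_3}.
$$

This phase accounts for both exceptions reported in Ref. [5], which have $n=0$.

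- For $p=(0.92,0.06,0.01,0.01)$, the first row has $\gamma<0$. The second has $\tau^2=27/64$, $\lambda=(0,61,189,45)/64$, and $\beta=-35/64$. The other four rows violate (i).
- For $p=(0.83,0.15,0.01,0.01)$, the first row has $\beta\approx-1.23$ and $\gamma\approx0.004$, so it violates (ii). The other five rows violate (i).

### C. Higher-rank cases

#### 1. Ultra-log-concave statistics

The populations are *ultra-log-concave* if $w_kp_k/p_{k-1}$ is nonincreasing in $k$. This class contains lossy Fock states and dephased photon-added coherent states. By Newton's inequalities, it also contains the count distribution of independent single-photon sources with arbitrary efficiencies.

**Theorem 5.** *Every ultra-log-concave state, of finite or infinite rank, satisfies*

$$
\mathcal N(\hat\rho)=\bar n-\Big(\sum_k\sqrt{w_kp_{k-1}p_k}\Big)^2.\tag{11}
$$

*Proof.* Let $\tau=\sum_kc_k$, with $c_0=0$ and, in finite rank, $c_M=0$. Define

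$$
u_k=\sum_{i<k}(c_{i+1}-\tau p_i),\qquad v_k=\sum_{i\le k}(\tau p_i-c_i).
$$

By hypothesis, $c_{i+1}/p_i$ is nonincreasing and $c_i/p_i$ is nondecreasing. Both sequences have mean $\tau$ under $p$, so $u_k\ge0$ and $v_k\ge0$. Moreover,

$$
u_k+v_k=\tau p_k,\qquad u_k+v_{k-1}=c_k.
$$

We also have $u_0=0$ and, in finite rank, $v_{M-1}=0$.

Write a nonnegative unit vector as $x_k=\sqrt{p_k}\,g_k$. We claim that

$$
A(x)^2\le\tau\sum_kc_k(g_k^2+g_{k-1}^2)-\tau^2.\tag{12}
$$

We may assume that the right side is finite. The identities above give

$$
A(x)-\tau=\sum_kg_k\big[u_k(g_{k-1}-g_k)+v_k(g_{k+1}-g_k)\big].
$$

By the Cauchy–Schwarz inequality,

$$
[A(x)-\tau]^2\le\tau\sum_kc_k(g_k-g_{k-1})^2 .
$$

Expanding both squares, with $A(x)=\sum_kc_kg_kg_{k-1}$, gives Eq. (12).

In any decomposition of $\hat\rho$, each $g_k^2$ averages to one. Hence $\sum_jq_j|\bar\alpha_j|^2\le\tau^2$. The profile $\sqrt p$ attains this value in finite rank. In infinite rank, its truncations approach it when the tail is decomposed into Fock states. $\blacksquare$

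Equation (12) resembles the transport–information inequalities for birth–death chains, whose proofs also combine summation by parts with Cauchy–Schwarz [11].

As an example, send $|N\rangle$ through a channel of transmissivity $0<\eta<1$. The ratio $kp_k/p_{k-1}=(N-k+1)\eta/(1-\eta)$ is decreasing, so Eq. (11) applies. Let $\ell\sim\mathrm{Bin}(N,1-\eta)$ be the number of lost photons. Then

$$
\mathcal N=\frac{\eta}{1-\eta}\operatorname{Var}\sqrt\ell\ \xrightarrow{\,N\to\infty\,}\ \frac{\eta^2}{4(1-\eta)}.\tag{13}
$$

For the limit, put $m=N(1-\eta)$. By the central limit theorem, $\sqrt\ell-\sqrt m=(\ell-m)/(\sqrt\ell+\sqrt m)$ tends to a normal variable of variance $\eta/4$. Its modulus is at most $|\ell-m|/\sqrt m$, which has bounded fourth moment, so the variances converge too.

A lossless Fock state has $\mathcal N=N$. Under any fixed loss, the nonclassicality instead saturates as $N$ grows.

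#### 2. Truncated thermal states

Take $n=0$ and $p_k=\kappa\theta^k$ for $k<M$, where $\theta=n_{\rm th}/(1+n_{\rm th})$ and $\kappa=(1-\theta)/(1-\theta^M)$. Reference [5] evaluated these states numerically up to $M=6$.

**Theorem 6.** *For every integer $1\le j<M$,*

$$
(M-j)\Big(1-\frac1{(1-\theta)j}\Big)\le\frac{\mathcal N}{\kappa\theta^M}\le M.\tag{14}
$$

*In particular, at fixed $\theta$, we have $\mathcal N=(1-\theta)M\theta^M\,[1+O(M^{-1/2})]$.*

The bounds are proved in Appendix B. The asymptotic form follows by taking $j=\lceil\sqrt M\rceil$.

#### 3. Infinite rank

Theorem 1 also determines $\mathcal N$ for any Fock-diagonal state of infinite rank. Let $p^{(M)}$ be the first $M$ populations, without renormalization. Then

$$
0\le\bar n-C(p^{(M)})-\mathcal N(\hat\rho)\le\sum_{k\ge M}w_kp_{k-1},\tag{15}
$$

and the right side tends to zero as $M\to\infty$.

The first inequality follows by decomposing the tail into Fock states. For the second, split a nonnegative unit vector into its first $M$ entries $u$ and its tail $v$. Then

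$$
A(x)\le A(u)+\|v\|\Big(\sum_{k\ge M}w_kx_{k-1}^2\Big)^{1/2}.
$$

Cauchy–Schwarz and $A(u)^2/\|u\|^2\le C(u^2)$ give $A(x)^2\le C(u^2)+\sum_{k\ge M}w_kx_{k-1}^2$. Averaging, and using the concavity of $C$, proves Eq. (15).

### D. States with photon number coherence

Without phase symmetry, the exponential cost can still be avoided by binning the mean field instead of the state vector. Nets over parameter values are used in a similar way in multiparameter estimation [12].

Let $\hat\rho$ be any state of rank $d$, and let $E$ be the largest mean photon number in its support. Let $\alpha$ run over the points of $h(\mathbb Z+i\mathbb Z)$ with $|\alpha|\le\sqrt E+h$. Define

$$
\mathcal N_h=\min_{\hat\rho_\alpha\succeq0,\ \sum_\alpha\hat\rho_\alpha=\hat\rho}\Big[\sum_\alpha\operatorname{Tr}\hat\rho_\alpha(\hat a-\alpha)^\dagger(\hat a-\alpha)+\Big|\sum_\alpha\operatorname{Tr}\hat\rho_\alpha(\hat a-\alpha)^2\Big|\Big].\tag{16}
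$$

**Theorem 7.** $\mathcal N(\hat\rho)\le\mathcal N_h\le\mathcal N(\hat\rho)+h^2$.

*Proof.* Assign each state $|\phi_j\rangle$ of a decomposition to a grid point $\alpha_j$, and let $\delta_j=\bar\alpha_j-\alpha_j$. The objective of Eq. (16) becomes

$$
\sum_jq_j(\bar n_j-|\bar\alpha_j|^2+|\delta_j|^2)+\Big|\sum_jq_j(\bar\xi_j-\bar\alpha_j^2+\delta_j^2)\Big|.
$$

By the triangle inequality, this exceeds the objective of Eq. (1) by an amount between $0$ and $2\sum_jq_j|\delta_j|^2$. Every feasible point arises in this way, by diagonalizing the $\hat\rho_\alpha$. This gives the lower bound. Choosing nearest grid points gives $|\delta_j|^2\le h^2/2$, and hence the upper bound. $\blacksquare$

Equation (16) is a semidefinite program. It reaches error $\epsilon$ with $O(1+E/\epsilon)$ blocks of size $d$.

## V. Conclusion

The ORT measure of a mixed Fock state is exactly the value of a semidefinite program whose matrix dimension is twice the rank. Its optimal decompositions are read off from the roots of one polynomial. This settles the rank-3 conjecture, gives the exact rank-4 phase boundaries, and yields closed formulas in every rank for all one-profile phases and all ultra-log-concave states.

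Two questions remain open. We have not found a closed formula in the phases with several profiles, where the value is given by Eq. (3) or Eq. (4). For $M\ge5$, we have determined the exponential growth rate of the number of phases, but not the exact number.

## Appendix A: Existence of the phases

Call a certificate with $r\ge1$ *regular* if it meets three conditions:

- its positive roots are exactly double;
- its root at zero has order exactly $|F|$;
- the vectors $(x^j)^2$ and $e_k$, $k\in F$, are linearly independent.

We first show that a regular certificate yields an open region, and then construct the required certificates.

**Stability.** Let $\lambda^*$ be regular. Let $p^*$ be a convex combination of its $r+|F|$ vectors with all weights positive. Then $\lambda(p^*)=\lambda^*$. For $p$ near $p^*$, the certificate $\lambda(p)$ is near $\lambda^*$, so its zero set is contained in $F$.

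For $\lambda^*$, the matrix $\tilde J(0)$ is positive semidefinite by continuity. It is nonsingular by regularity, hence positive definite. Now divide the rows and columns in $F$ of the matrix $J(t)$ for $\lambda(p)$ by $t$. For small $t>0$, the result is a matrix close to $\tilde J(0)$, plus the nonnegative diagonal terms $\lambda_k/t^2$, $k\in F$. So there are no roots in a fixed interval $(0,\delta)$.

Every positive root therefore lies near some $s_j$. There is at most one near each $s_j$, since multiplicities are even, and its profile is near $x^j$.

Thus $p$ is a convex combination of at most $r+|F|$ vectors, each close to a different original vector. Suppose one were unused along a sequence $p\to p^*$. The limit would express $p^*$ without that vector, contradicting linear independence. So all $p$ near $p^*$ have phase $(r,F)$ and need every vector.

**The phases $(r,\emptyset)$.** At $\lambda^0=(0,w_1,\dots,w_{M-1})$, Eq. (5) gives $D_k=s^k$. The derivative $\partial D/\partial\lambda_k$ is the $k$th diagonal cofactor of $J$. At $\lambda^0$ it equals $s^k$ times a polynomial with nonzero constant term $w_{k+1}\cdots w_{M-1}$. These cofactors therefore form a basis of the polynomials of degree below $M$, both at $\lambda^0$ and nearby.

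By the inverse function theorem, every monic polynomial close to $s^M$ equals $D$ for some $\lambda$ close to $\lambda^0$. Choose

$$
D(s)=(s+u)^{M-2r}\prod_{j=1}^r(s-s_j)^2,
$$

with $u,s_1,\dots,s_r$ small, positive, and distinct. By Theorem 2(a), $\lambda$ is a certificate. Since $\prod_k\lambda_k=D(0)>0$, we have $F=\emptyset$.

At $s_j$, the vector of diagonal cofactors is a nonzero multiple of $(x^j)^2$. Evaluations at $r\le M$ distinct points are independent functionals on polynomials of degree below $M$. So the $(x^j)^2$ are independent, and $\lambda$ is regular.

**The phases $(1,F)$.** Fix a free bond $m$, and let $G_{kl}=\sum_{i\in F}B_{ki}B_{il}$. Choose

$$
\lambda_k=\begin{cases}0,&k\in F,\\ G_{kk}+b,&k=m-1,\,m,\\ 1/\epsilon,&\text{otherwise.}\end{cases}
$$

The $F$ block of $\tilde J$ is the identity. Taking its Schur complement shows that $D/s^{|F|}$ is the determinant of $J(t)-G$ restricted to the levels outside $F$.

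Hence $g=\epsilon^{M-|F|-2}D/s^{|F|}$ is a polynomial in $(s,b,\epsilon)$. Since $G_{m-1,m}=0$, it equals $(s+b)^2-w_ms$ at $\epsilon=0$. For $b=w_m/4$ this is $(s-w_m/4)^2$.

At $\epsilon=0$ and $s=b=w_m/4$, the Jacobian of $(g,\partial_sg)$ with respect to $(s,b)$ has determinant $-2w_m\ne0$. For small $\epsilon>0$, the implicit function theorem therefore gives a value of $b$ for which $g$ has an exactly double root near $w_m/4$. By continuity, and strict convexity near that root, $g>0$ at all other points of $[0,\|B\|^2]$. For $t>\|B\|$, the matrix $J(t)$ is positive definite because $\lambda\ge0$.

So $\lambda$ is a certificate with phase $(1,F)$. Its profile is strictly positive, hence its square is independent of the $e_k$ with $k\in F$. The certificate is therefore regular. This completes the proof of Theorem 3.

## Appendix B: Bounds for truncated thermal states

For a real vector $x$, let $\delta_k=\sqrt k\,x_k-tx_{k-1}$ and $s=t^2$. Then

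$$
\|(\hat a-t)x\|^2=\sum_{k=1}^{M-1}\delta_k^2+s\,x_{M-1}^2.\tag{B1}
$$

For a unit vector, the minimum of this expression over $t$ is $\sum_kkx_k^2-A(x)^2$. By Eq. (2), $\mathcal N$ is the least average of that minimum over decompositions.

**Upper bound.** Mix the unnormalized vectors $x_k=\sqrt{s^k/k!}$ with weight $\kappa\theta^{-1}e^{-s/\theta}\,ds$. This reproduces the populations $\kappa\theta^k$. With $t=\sqrt s$, every $\delta_k$ vanishes, and Eq. (B1) equals $s^M/(M-1)!$. Its average is $\kappa M\theta^M$.

**Lower bound.** Let $L=M-j$ and $b=L\theta^{j+1}/[(1-\theta)j]$. We show that, for all $t$,

$$
\|(\hat a-t)x\|^2\ge\theta L\,x_{M-1}^2-b\,x_{L-1}^2.\tag{B2}
$$

For $s\ge\theta L$ this is immediate from Eq. (B1). Otherwise, put $u=s/L<\theta$. For $k\ge L$,

$$
|x_k|\le|\delta_k|/\sqrt L+\sqrt u\,|x_{k-1}|.
$$

Iterating $j$ times from $k=M-1$ and applying Cauchy–Schwarz gives

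$$
x_{M-1}^2\le\Big[\frac1{L(1-u)}+\frac{u^j}{b}\Big]\Big(\sum_k\delta_k^2+b\,x_{L-1}^2\Big).
$$

Multiply both sides by $\theta L-s=L(\theta-u)$. On $[0,\theta]$ we have

$$
\frac{\theta-u}{1-u}\le\theta,\qquad (\theta-u)u^j\le\frac{\theta^{j+1}}{j}.
$$

The prefactor on the right is therefore at most $\theta+(1-\theta)=1$, which proves Eq. (B2).

Averaging Eq. (B2) over any decomposition gives

$$
\mathcal N\ge\theta Lp_{M-1}-b\,p_{L-1}=\kappa\theta^ML\Big(1-\frac1{(1-\theta)j}\Big).
$$

This is the lower bound in Eq. (14).
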